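\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=cyan]{hyperref}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
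\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local determination of property (V$^*$)]{A short proof that property (V$^*$) is locally determined in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga, Perneck\'a and Quero showed that the Lipschitz-free space over a complete metric space has Pe\l czy\'nski's property (V$^*$) as soon as it has it locally. We give a short, self-contained proof of this theorem, in which Cantor's intersection theorem takes the place of compact reduction. We also recover their applications. A single argument covers both Hilbert spaces and Carnot groups, and it shows that $\mathcal{F}(X)$ has property (V$^*$) for every superreflexive Banach space $X$.
\end{abstract}

\maketitle

\section{Introduction}

Weak compactness in the Lipschitz-free space $\lipfree{M}$ over a metric space $M$ is hard to recognize. When $\lipfree{M}$ has property (V$^*$), introduced by Pe\l czy\'nski in \cite{Pel}, it can be tested against weakly unconditionally Cauchy series of Lipschitz functions. Aliaga, Perneck\'a and Quero proved that the presence of this property is decided by arbitrarily small pieces of $M$. Our purpose is to give a simpler proof of their theorem.

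\begin{maintheorem}[{\cite[Theorem A]{APQ}}]\label{th:local}
Let $M$ be a complete metric space. If each point of $M$ has a neighborhood $U$ such that $\lipfree{U}$ has property (V$^*$), then $\lipfree{M}$ has property (V$^*$).
\end{maintheorem}

The proof in \cite{APQ} goes through compact sets. Two gliding hump arguments and the compact reduction theorem \cite[Theorem 3.2]{ANPP} move a given (V$^*$)-set into $\lipfree{K}$, for some compact $K$, by a uniform limit of operators. The image is then shown to be a (V$^*$)-set relative to every neighborhood of $K$, and a gluing lemma for finite covers supplies a neighborhood whose free space has property (V$^*$).

Our proof constructs no compact set, and needs neither limits of operators nor the gluing lemma. One gliding hump shows that, if $\lipfree{M}$ fails property (V$^*$), then so does the free space over some small closed subset of $M$. We apply this again to that subset, and so on. The resulting sets shrink to a point at which the hypothesis of the theorem fails. Apart from the definitions, the proof uses only the linearization property of $\lipfree{M}$ and Grothendieck's lemma on weakly compact sets.

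The gliding hump itself is not new. It goes back to Kalton \cite[Lemma 4.5]{Kalton}, and was developed in \cite{ANPP} and, for (V$^*$)-sets, in \cite{APQ}. We run it with the weighting operators of \cite{APPP}. In order to treat bounded and unbounded spaces at once, we measure distances relative to the distance to the base point, an idea that appears in \cite{AACD}.

Three classes of spaces with property (V$^*$) are exhibited in \cite{APQ}. The first is an immediate consequence of Theorem \ref{th:local} and the known compact case, and we deduce it as is done there.

\begin{maintheorem}[{\cite[Theorem B]{APQ}}]\label{th:p1u}
The free space over a complete, locally compact, purely 1-unrectifiable metric space has property (V$^*$).
\end{maintheorem}

The other two, Hilbert spaces and Carnot-Carath\'eodory spaces, depend on an argument of Bourgain \cite{Bourgain} (see also \cite[Theorem III.D.31]{Wojt}). Kochanek and Perneck\'a \cite{KP} adapted it to compact subsets of superreflexive spaces. In \cite{APQ}, the Hilbert case is deduced from their theorem, and a separate adaptation is carried out for Carnot-Carath\'eodory spaces. In Section \ref{sec:smooth} we give one short version of Bourgain's argument that covers both cases. As it requires no compactness, it also answers \cite[Question 4]{APQ}.

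\begin{maintheorem}\label{th:superreflexive}
The free space over any superreflexive Banach space has property (V$^*$).
\end{maintheorem}

To our knowledge, in infinite dimensions this was only known for spaces that embed in a Hilbert space \cite[Theorem C]{APQ} or, by an observation of W.~B.~Johnson reported in \cite{APQ}, in $\ell_p$ with $1<p<\infty$.

\begin{maintheorem}[{cf.\ \cite[Theorem D and Section 3]{APQ}}]\label{th:carnot}
Let $G$ be a complete Carnot-Carath\'eodory space whose metric induces the Euclidean topology, for instance a Carnot group. Then $\lipfree{G}$ has property (V$^*$).
\end{maintheorem}

The condition on the topology follows from the bi-H\"older condition assumed in \cite{APQ}. Property (R), which is also studied in that paper, is not considered here.

\medskip
\noindent\textbf{Notation.} Banach spaces are real, and $B_X$ is the closed unit ball of $X$. The letter $M$ denotes a complete metric space with metric $d$ and base point $0$. Closed balls are written $B(x,r)$, and $[E]_r=\set{x\in M: d(x,E)\leq r}$.

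\subsection{Background on Lipschitz-free spaces}

We refer to \cite{Weaver} for the following material. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant $\Lip(f)$. The point evaluations $\delta(x)$ satisfy $\norm{\delta(x)-\delta(y)}=d(x,y)$ and $\delta(0)=0$, and their closed span in $\Lip_0(M)^*$ is $\lipfree{M}$. Every Lipschitz map $\varphi$ from $M$ to a Banach space with $\varphi(0)=0$ has a \emph{linearization}: an operator on $\lipfree{M}$ of norm $\Lip(\varphi)$ that sends $\delta(x)$ to $\varphi(x)$. In particular $\lipfree{M}^*=\Lip_0(M)$, and on bounded sets weak$^*$ convergence is pointwise convergence.

For $A\subset M$, we write $\lipfree{A}$ for the closed span of $\delta(A)$ in $\lipfree{M}$. This is the free space over $\overline{A}\cup\set{0}$. It contains the free space over $A$, taken with any base point, as a subspace of codimension at most one. By Fact \ref{fact:basic}\ref{fact:subspace} below, the distinction is irrelevant for property (V$^*$).

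\subsection{Background on property (V*)}

\begin{definition}
A series $\sum_n x_n^*$ in $X^*$ is \emph{weakly unconditionally Cauchy (WUC)} if $\sum_n\abs{\duality{x^{**},x_n^*}}<\infty$ for all $x^{**}\in X^{**}$. A set $\Gamma\subset X$ is a \emph{(V$^*$)-set in $X$} if the terms of every WUC series in $X^*$ tend to $0$ uniformly on $\Gamma$. The space $X$ has \emph{property (V$^*$)} if all its (V$^*$)-sets are relatively weakly compact.
\end{definition}

\begin{fact}\label{fact:basic}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item\label{fact:operator} (V$^*$)-sets are bounded, and operators $X\to Y$ take (V$^*$)-sets in $X$ to (V$^*$)-sets in $Y$.
\item\label{fact:subspace} Property (V$^*$) passes from $X$ to its closed subspaces, and from a closed subspace of finite codimension to $X$.
\item\label{fact:groth} A set $\Gamma\subset X$ is relatively weakly compact if, for each $\varepsilon>0$, it is contained in $\Gamma_\varepsilon+\varepsilon B_X$ for some relatively weakly compact $\Gamma_\varepsilon$.
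\item\label{fact:wuc} If $g_n\in\Lip_0(M)$ and $\sum_n\abs{g_n(x)-g_n(y)}\leq Cd(x,y)$ for all $x,y\in M$, then $\sum_n g_n$ is WUC.
\end{enumerate}
\end{fact}

For \ref{fact:operator}, note that $\sum_n t_nx^*$ is WUC whenever $(t_n)\in\ell_1$, and that adjoint operators preserve WUC series. Statement \ref{fact:subspace} follows by applying \ref{fact:operator} to the inclusion and to a projection. Statement \ref{fact:groth} is Grothendieck's lemma \cite[Lemma II.C.7]{Wojt}. In \ref{fact:wuc}, all finite sums $\sum_n\pm g_n$ have norm at most $C$.

\section{Local determination}

\subsection{Cutting off near a finite set}

Let $\mathcal{E}$ be the family of finite subsets of $M$ containing $0$, directed by inclusion. For $E\in\mathcal{E}$, $r>0$ and $x\in M$, put
$$
\rho(x)=1+d(x,0),\qquad u_E(x)=\frac{d(x,E)}{\rho(x)},\qquad h_{E,r}(x)=\max\set{0,\min\set{1,2-\tfrac{2}{r}u_E(x)}}.
$$
Thus $h_{E,r}=1$ where $u_E\leq r/2$, and $h_{E,r}=0$ where $u_E\geq r$. Since $0\leq u_E\leq 1$, we have
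$$
\rho(x)\abs{u_E(x)-u_E(y)}=\abs{d(x,E)-d(y,E)+u_E(y)(\rho(y)-\rho(x))}\leq 2d(x,y).
$$
Hence $h=h_{E,r}$ satisfies
$$
\norm{h(x)\delta(x)-h(y)\delta(y)}\leq\abs{h(x)-h(y)}d(x,0)+d(x,y)\leq\left(1+\tfrac4r\right)d(x,y).
$$
By linearization, there is an operator $W_{E,r}$ on $\lipfree{M}$ with
$$
W_{E,r}\,\delta(x)=h_{E,r}(x)\delta(x)\qquad\text{and}\qquad\norm{W_{E,r}}\leq 1+\tfrac4r .
$$
Its adjoint is multiplication by $h_{E,r}$. As $W_{E,r}$ is the identity on $\lspan\delta(E)$ and the norm bound does not depend on $E$,
\begin{equation}\label{eq:pointwise}
\lim_{E\in\mathcal{E}}W_{E,r}\gamma=\gamma\qquad\text{for all $\gamma\in\lipfree{M}$ and $r>0$.}
\end{equation}
On a (V$^*$)-set, the approximation can be made uniform. This is our form of Kalton's lemma.

\begin{lemma}\label{lm:hump}
Let $\Gamma$ be a (V$^*$)-set in $\lipfree{M}$ and let $r,\varepsilon>0$. Then there is $E\in\mathcal{E}$ such that $\norm{\gamma-W_{E,r}\gamma}\leq\varepsilon$ for all $\gamma\in\Gamma$.
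\end{lemma}

\begin{proof}
Suppose not, and let $E_1=\set{0}$. Given $E_n\in\mathcal{E}$, pick $\gamma_n\in\Gamma$ with $\norm{\gamma_n-W_{E_n,r}\gamma_n}>\varepsilon$. By \eqref{eq:pointwise}, there are $E_{n+1}\supset E_n$ in $\mathcal{E}$ and $f_n\in B_{\Lip_0(M)}$ such that
$$
\duality{f_n,W_{E_{n+1},r/2}(\gamma_n-W_{E_n,r}\gamma_n)}>\varepsilon .
$$
In other words, the function $g_n=(1-h_{E_n,r})\,h_{E_{n+1},r/2}\,f_n$ satisfies $\duality{g_n,\gamma_n}>\varepsilon$. Also $\Lip(g_n)\leq C:=(2+\frac4r)(1+\frac8r)$.

If $g_n(x)\neq0$, then $u_{E_{n+1}}(x)<r/2<u_{E_n}(x)$. For a given $x$ this happens for at most one $n$, because $u_{E_n}(x)$ is non-increasing in $n$. So $\sum_n\abs{g_n(x)-g_n(y)}$ has at most two non-zero terms, and is at most $2Cd(x,y)$. By Fact \ref{fact:basic}\ref{fact:wuc} the series $\sum_n g_n$ is WUC, although its terms do not tend to $0$ uniformly on $\Gamma$. This is a contradiction.
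\end{proof}

\subsection{Proof of Theorem \ref{th:local}}

For $p\in M$ and $r>0$, consider the closed set
$$
N(p,r)=\set{x\in M: d(x,p)\leq r\rho(x)}.
$$

\begin{lemma}\label{lm:shrink}
Let $A\subset M$ and $r>0$. If $\lipfree{A\cap N(p,r)}$ has property (V$^*$) for every $p\in M$, then so does $\lipfree{A}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a (V$^*$)-set in $\lipfree{A}$, hence in $\lipfree{M}$, and let $\varepsilon>0$. Take $E=\set{p_1,\ldots,p_m}$ from Lemma \ref{lm:hump}, with $p_1=0$. Let $h_i$ and $W_i$ be the function and the operator associated with $\set{p_1,\ldots,p_i}$ and $r$, and put $h_0=0$, $W_0=0$.

Adding the point $p_i$ changes the cut-off only near $p_i$: we have $h_i=h_{i-1}$ outside $N(p_i,r)$. Therefore $W_i-W_{i-1}$ maps $\lipfree{A}$ into $\lipfree{A\cap N(p_i,r)}$. By Fact \ref{fact:basic}\ref{fact:operator}, $(W_i-W_{i-1})\Gamma$ is a (V$^*$)-set in the latter space, so it is relatively weakly compact. Since
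$$
\Gamma\subset W_m\Gamma+\varepsilon B_{\lipfree{M}}\subset\sum_{i=1}^m(W_i-W_{i-1})\Gamma+\varepsilon B_{\lipfree{M}},
$$
Grothendieck's lemma shows that $\Gamma$ is relatively weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Suppose that $\lipfree{M}$ fails property (V$^*$). Starting from $A_0=M$, Lemma \ref{lm:shrink} gives points $p_k$ and closed sets
$$
A_k=A_{k-1}\cap N(p_k,2^{-k}),\qquad k\geq1,
$$
such that every $\lipfree{A_k}$ fails property (V$^*$). In particular, $A_k\neq\varnothing$. For $x\in A_1$ we have $\rho(x)\leq\rho(p_1)+\frac12\rho(x)$, that is, $\rho(x)\leq2\rho(p_1)$. Hence $\diam A_k\leq 2^{2-k}\rho(p_1)\to0$, and by completeness the sets $A_k$ have a common point. Every neighborhood $U$ of this point contains some $A_k$. Then $\lipfree{U}$ contains $\lipfree{A_k}$ and fails property (V$^*$), contrary to the hypothesis.
\end{proof}

Recall that $M$ is \emph{purely 1-unrectifiable} if no subset of $\RR$ of positive measure embeds into it bi-Lipschitzly.

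\begin{proof}[Proof of Theorem \ref{th:p1u}]
Each point has a compact, purely 1-unrectifiable neighborhood $K$. The free space over such a $K$ is the dual of an M-embedded space \cite[Section 3.1]{AGPP}. It is therefore L-embedded, and L-embedded spaces have property (V$^*$) \cite[Theorem IV.2.7]{HWW}. Now apply Theorem \ref{th:local}.
\end{proof}

\section{Superreflexive and Carnot-Carath\'eodory spaces}\label{sec:smooth}

Theorem \ref{th:local} reduces Theorems \ref{th:superreflexive} and \ref{th:carnot} to small balls, which we treat by a common criterion. Its hypotheses are modeled on the use of upper gradients in \cite{APQ}, and are close to the ACUG structures of Jung, Petitjean, Proch\'azka and Quilis \cite{JPPQ}, who used them to obtain property (V$^*$) in finite Nagata dimension. The products $\prod_j(1-w_j)$ in the proof are Bourgain's \cite{Bourgain}; see \cite{Mason} for a recent use of such products, together with Mazur's theorem, for the Dunford-Pettis property.

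We depart from \cite{KP,APQ} in two ways. An ultrafilter and Mazur's theorem replace the triangular arrays and the quantitative convexity lemma. More importantly, functions are made uniformly small by truncation, which is harmless by Lemma \ref{lm:hump}. This is what removes the need for compactness.

\subsection{A criterion in terms of upper gradients}

Let $S$ be a metric space. By a \emph{curve} we mean a $1$-Lipschitz map $c:[0,\ell]\to S$. A continuous function $w:S\to[0,\infty)$ is an \emph{upper gradient} of a Lipschitz function $g:S\to\RR$ if
$$
\abs{g(c(\ell))-g(c(0))}\leq\int_0^\ell w(c(s))\,ds
$$
for every curve $c$; equivalently, if $\abs{(g\circ c)'}\leq w\circ c$ almost everywhere for every curve $c$. In that case $w$ is also an upper gradient of every truncation of $g$. Moreover, if $\abs{g}\leq t$ and $\varphi:S\to[0,1]$ is Lipschitz, the product rule shows that
\begin{equation}\label{eq:product}
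\varphi w+t\Lip(\varphi)\quad\text{is an upper gradient of}\quad\varphi g .
\end{equation}

\begin{proposition}\label{pr:criterion}
Let $M$ be a bounded subset of a metric space $S$, with the same base point. Let $Y$ be a uniformly convex Banach space, $\mathcal{A}$ a linear subspace of $\Lip_0(S)$, and $D$ a linear map from $\mathcal{A}$ to the space of bounded, uniformly continuous maps $S\to Y$. Assume the following.
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item\label{h:curves} Any $x,y\in M$ are joined by a curve $c:[0,\ell]\to S$ with $\ell\leq2d(x,y)$.
\item\label{h:gradient} For each $g\in\mathcal{A}$, the function $\norm{Dg(\cdot)}$ is an upper gradient of $g$.
\item\label{h:approx} There is $C>0$ such that every $f\in B_{\Lip_0(M)}$ can be approximated arbitrarily well, on any finite subset of $M$, by functions $g\in\mathcal{A}$ with $\norm{Dg}\leq C$ on $S$.
\end{enumerate}
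Then $\lipfree{M}$ has property (V$^*$).
\end{proposition}

\begin{proof}
Functions on $S$ act on $\lipfree{M}$ through their restrictions. Suppose that $\Gamma$ is a (V$^*$)-set in $\lipfree{M}$ that is not relatively weakly compact. After scaling, $\Gamma\subset\frac14B_{\lipfree{M}}$.

\medskip
\textbf{Setup.}
The set $\mathcal{B}=\set{g\in\mathcal{A}:\norm{Dg}\leq1\text{ on }S}$ is convex and symmetric. Its elements are $2$-Lipschitz on $M$ by \ref{h:curves} and \ref{h:gradient}. Together with \ref{h:approx}, this gives
$$
C^{-1}\norm{\gamma}\leq\sup_{g\in\mathcal{B}}\abs{\duality{g,\gamma}}\leq2\norm{\gamma},\qquad\gamma\in\lipfree{M},
$$
so $\lipfree{M}$ embeds isomorphically into $\ell_\infty(\mathcal{B})$. By Grothendieck's double limit criterion \cite[Th\'eor\`eme 6]{Groth}, a bounded subset of $\ell_\infty(\mathcal{B})$ is relatively weakly compact unless two iterated limits, taken along a sequence in the set and a sequence in $\mathcal{B}$, exist and differ. Thus there are $\gamma_n\in\Gamma$ and $f_k\in\mathcal{B}$ such that
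$$
a=\lim_k\lim_n\duality{f_k,\gamma_n}\qquad\text{and}\qquad b=\lim_n\lim_k\duality{f_k,\gamma_n}
$$
exist and differ. Changing signs if necessary, we may write $a-b=8\theta$ with $\theta>0$.

Each $\gamma_n$ can be written as $\sum_i\lambda_i(\delta(x_i)-\delta(y_i))$ with $\lambda_i\geq0$ and $\sum_i\lambda_id(x_i,y_i)\leq\frac12$. Join $x_i$ to $y_i$ by a curve $c_i$ as in \ref{h:curves}, and let $\nu_n=\sum_i\lambda_i\mu_i$, where $\mu_i$ is the image of Lebesgue measure under $c_i$. Then $\nu_n$ is a positive measure of mass at most $1$, carried by a $\sigma$-compact subset of $S$, and
\begin{equation}\label{eq:measure}
\abs{\duality{g,\gamma_n}}\leq\int w\,d\nu_n\qquad\text{whenever $w$ is an upper gradient of $g\in\Lip_0(S)$.}
\end{equation}

Fix a free ultrafilter $\UU$ on $\NN$. The spaces $L_2(\nu_n;Y)$ are uniformly convex with a common modulus \cite{Day}, so their ultraproduct $Z$ along $\UU$ is uniformly convex, hence reflexive. Let $Jg\in Z$ be the class of the constant sequence $(Dg)_n$, so that
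$$
\norm{Jg}=\lim_{n,\UU}\Big(\int\norm{Dg}^2d\nu_n\Big)^{1/2},\qquad g\in\mathcal{A}.
$$
By Mazur's theorem, after replacing each $f_k$ by a suitable element of $\conv\set{f_j:j\geq k}$, we may assume that $(Jf_k)$ converges in norm. This does not change $a$ or $b$.

\medskip
\textbf{Small functions with small upper gradients.}

\begin{claim*}
Given $t,\eta>0$ and $I\in\UU$, there are $n\in I$, $g\in\Lip_0(S)$ and a Lipschitz upper gradient $w:S\to[0,1]$ of $g$ such that
$$
\abs{g}\leq t,\qquad\duality{g,\gamma_n}>2\theta,\qquad\lim_{m,\UU}\int w\,d\nu_m<\eta .
$$
\end{claim*}

As $M$ is bounded, there is $r>0$ with $r\rho\leq t/4$ on $M$. Let $E$ be given by Lemma \ref{lm:hump} for this $r$ and $\varepsilon=\theta/2$. If $v\in\Lip_0(M)$ is $2$-Lipschitz and vanishes on $[E]_{t/4}$, then $h_{E,r}v=0$, and so
\begin{equation}\label{eq:far}
\abs{\duality{v,\gamma}}=\abs{\duality{v,\gamma-W_{E,r}\gamma}}\leq\theta\qquad\text{for all }\gamma\in\Gamma .
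\end{equation}

Pass to a subsequence of $(f_k)$ that converges on the finite set $E$. Fix $k$ so large that $\lim_n\duality{f_k,\gamma_n}>a-\theta$ and that, for all $l>k$, we have $\abs{f_k-f_l}\leq t$ on $E$ and $\norm{Jf_k-Jf_l}<\eta$. Choose $n\in I$ so large that $\duality{f_k,\gamma_n}>a-\theta$ and $\lim_l\duality{f_l,\gamma_n}<b+\theta$. Then choose $l>k$ with $\duality{f_l,\gamma_n}<b+\theta$. The function $f=\frac12(f_k-f_l)\in\mathcal{B}$ satisfies
$$
\duality{f,\gamma_n}>3\theta,\qquad\norm{Jf}<\eta/2,\qquad\abs{f}\leq t\ \text{ on }[E]_{t/4}.
$$

Let $g=\max\set{-t,\min\set{t,f}}$. On $M$, the function $f-g$ is $2$-Lipschitz and vanishes on $[E]_{t/4}$, so $\duality{g,\gamma_n}>2\theta$ by \eqref{eq:far}. Finally, since $Df$ is uniformly continuous, for large $L$ the $L$-Lipschitz function
$$
w(x)=\sup_{y\in S}\big(\norm{Df(y)}-Ld(x,y)\big)
$$
satisfies $\norm{Df}\leq w\leq\min\set{1,\norm{Df}+\eta/2}$. It is thus an upper gradient of $f$, hence of $g$. By the Cauchy-Schwarz inequality, $\lim_{m,\UU}\int w\,d\nu_m\leq\norm{Jf}+\eta/2<\eta$. The Claim is proved.

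\medskip
\textbf{The WUC series.}
Let $\eta_k=2^{-k}\theta$. We choose $n_k$, $g_k$ and $w_k$ for $k\geq1$ by induction. If they have been chosen for all indices $j<k$, put
$$
\varphi_k=\prod_{j<k}(1-w_j),\qquad I_k=\set{n\in\NN:\int w_j\,d\nu_n<\eta_j\text{ for all }j<k}.
$$
Then $\varphi_k:S\to[0,1]$ is Lipschitz and $I_k\in\UU$. Take $t_k>0$ with $t_k\Lip(\varphi_k)\leq\eta_k$, and let $n_k,g_k,w_k$ be given by the Claim for $t_k$, $\eta_k$ and $I_k$.

By \eqref{eq:product}, $\varphi_kg_k$ has the upper gradient $\varphi_kw_k+\eta_k=\varphi_k-\varphi_{k+1}+\eta_k$. The sum of these functions over $k$ is at most $1+\theta$. Integrating along the curves from \ref{h:curves}, we get
$$
\sum_k\abs{(\varphi_kg_k)(x)-(\varphi_kg_k)(y)}\leq2(1+\theta)d(x,y),\qquad x,y\in M,
$$
so $\sum_k\varphi_kg_k$ is WUC in $\Lip_0(M)$. On the other hand, $(1-\varphi_k)g_k$ has the upper gradient $(1-\varphi_k)w_k+\eta_k$, which is at most $\sum_{j<k}w_j+\eta_k$. Since $n_k\in I_k$, \eqref{eq:measure} yields
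$$
\abs{\duality{(1-\varphi_k)g_k,\gamma_{n_k}}}\leq\sum_{j\leq k}\eta_j<\theta .
$$
Hence $\duality{\varphi_kg_k,\gamma_{n_k}}>\theta$ for every $k$, and $\Gamma$ is not a (V$^*$)-set. This contradiction ends the proof.
\end{proof}

\subsection{Superreflexive spaces}

A superreflexive space $X$ has an equivalent norm that is uniformly smooth. For such a norm, $X^*$ is uniformly convex and $\norm{\cdot}^2$ has a Fr\'echet derivative that is uniformly continuous on bounded sets; see \cite[Chapter IV]{DGZ}.

\begin{proof}[Proof of Theorem \ref{th:superreflexive}]
Renorming $X$ changes $\lipfree{X}$ only up to isomorphism, so we may assume that $X$ is uniformly smooth. By Theorem \ref{th:local} and translation, it suffices to consider $M=B_X$. We apply Proposition \ref{pr:criterion} with $S=M$ and $Y=X^*$. Let $\mathcal{A}$ consist of the restrictions to $B_X$ of those $C^1$ functions on $X$ that vanish at $0$ and whose derivative is bounded and uniformly continuous on $B_X$, and let $D$ be the derivative. Conditions \ref{h:curves} and \ref{h:gradient} are clear.

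To check \ref{h:approx}, let $f\in B_{\Lip_0(M)}$ and $E\in\mathcal{E}$. For $t>0$, put
$$
q_t(x)=\big(t^{-2}+\norm{x}^2\big)^{1/2},\qquad g_t(x)=-\frac1t\log\sum_{p\in E}e^{-t(f(p)+q_t(x-p))}.
$$
The derivative $Dq_t$ has norm at most $1$ and is uniformly continuous on bounded sets. Moreover, $Dg_t(x)$ is a convex combination of the functionals $Dq_t(x-p)$, with coefficients that are Lipschitz in $x$. So $g_t-g_t(0)\in\mathcal{A}$ and $\norm{Dg_t}\leq1$. As $t\to\infty$, $g_t(x)$ tends to $\min_{p\in E}(f(p)+\norm{x-p})$, which equals $f(x)$ when $x\in E$. In particular $g_t(0)\to0$, and \ref{h:approx} holds with $C=1$.
\end{proof}

\subsection{Carnot-Carath\'eodory spaces}

Let $X_1,\ldots,X_m$ be locally Lipschitz vector fields on a connected open set $G\subset\RR^n$. The Carnot-Carath\'eodory distance $d(x,y)$ is the infimum of the times needed to travel from $x$ to $y$ along an absolutely continuous path $c$ in $G$ with $c'=\sum_ja_jX_j(c)$ and $\sum_ja_j^2\leq1$ almost everywhere. Such paths are $1$-Lipschitz for $d$. We assume that $d$ is finite and complete, and that it induces the Euclidean topology. This is the case for Carnot groups \cite[Section 11]{HK}. For smooth $g$, write $Xg=(X_1g,\ldots,X_mg)$. We use two classical facts.
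\begin{enumerate}[label={\upshape{(\alph*)}}]
\item\label{cc:gradient} If $g$ is smooth on an open subset of $G$, then the Euclidean norm $\norm{Xg}$ is an upper gradient of $g$ on that set \cite[Proposition 11.6]{HK}.
\item\label{cc:mollify} If $f:G\to\RR$ is $1$-Lipschitz for $d$ and $K\subset G$ is compact, then the Euclidean mollifications $f_\varepsilon$ converge to $f$ uniformly on $K$, and $\limsup_{\varepsilon\to0}\sup_K\norm{Xf_\varepsilon}\leq1$ \cite[Proposition 11.10]{HK}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:carnot}]
Fix $x_0\in G$ and use it as the base point. Choose $r>0$ so small that $S=B(x_0,3r)$ is compact. By Theorem \ref{th:local}, it suffices to apply Proposition \ref{pr:criterion} to $M=B(x_0,r)$.

Any $x,y\in M$ are joined by a curve with $\ell\leq2d(x,y)\leq4r$. Each point of this curve is within $2r$ of an endpoint, so the curve lies in $S$ and \ref{h:curves} holds.

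Let $\mathcal{A}$ consist of the restrictions to $S$ of the functions that are smooth near $S$ and vanish at $x_0$. By \ref{cc:gradient} they are locally Lipschitz for $d$, hence Lipschitz on the compact set $S$. Put $Y=\ell_2^m$ and $Dg=Xg$. This is well defined, because a closed ball in a length space is the closure of its interior, and $Dg$ is bounded and uniformly continuous by compactness. Condition \ref{h:gradient} is \ref{cc:gradient}.

Finally, extend a given $f\in B_{\Lip_0(M)}$ to a $1$-Lipschitz function on $G$. By \ref{cc:mollify}, the functions $f_\varepsilon-f_\varepsilon(x_0)$ for small $\varepsilon$ show that \ref{h:approx} holds with $C=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz algebras and Lipschitz-free spaces over unbounded metric spaces}, Int. Math. Res. Not. IMRN (2022); arXiv:2011.12993.

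\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. \textbf{260} (2021), 341--359.

\bibitem{APPP} R. J. Aliaga, E. Perneck\'a, C. Petitjean and A. Proch\'azka, \emph{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. \textbf{489} (2020), 124128.

\bibitem{APQ} R. J. Aliaga, E. Perneck\'a and A. Quero, \emph{Pe\l czy\'nski's property (V$^*$) in Lipschitz-free spaces}, Results Math. (2025); arXiv:2411.15107.

\bibitem{Bourgain} J. Bourgain, \emph{On weak completeness of the dual of spaces of analytic and smooth functions}, Bull. Soc. Math. Belg. S\'er. B \textbf{35} (1983), 111--118.

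\bibitem{Day} M. M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{Groth} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{M-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{JPPQ} M. Jung, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{Affine approximation in finite Nagata dimension and applications to Lipschitz-free spaces}, arXiv:2606.11723.

\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

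\bibitem{KP} T. Kochanek and E. Perneck\'a, \emph{Lipschitz-free spaces over compact subsets of superreflexive spaces are weakly sequentially complete}, Bull. Lond. Math. Soc. \textbf{50} (2018), 680--696.

\bibitem{Mason} F. Mason, \emph{The Dunford-Pettis property for Lipschitz-free spaces over $\RR^n$}, arXiv:2609.28842.

\bibitem{Pel} A. Pe\l czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{10} (1962), 641--648.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\bibitem{Wojt} P. Wojtaszczyk, \emph{Banach spaces for analysts}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
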